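\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[The Backus problem on the sphere]{The Backus problem on the sphere:\\ existence without symmetry or smallness}
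\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Backus problem asks for a harmonic function whose gradient has a given modulus $g$ on the boundary. For the interior and the exterior of a ball in $\RR^N$, $N\ge3$, we prove that it has classical solutions for every positive $g$ of class $C^{1+\al}$. The solutions are uniformly dense among the harmonic functions whose gradient has modulus at most $g$ on the boundary. For a generic continuous $g$ there is no classical solution. We also solve the problem near the laminar flow, with a sharp H\"older estimate, and near the geomagnetic dipole, in both cases without symmetry assumptions.
\end{abstract}

\keywords{Backus problem, fully nonlinear boundary conditions, irregular oblique derivative problem}
\subjclass[2010]{35J65, 35B65, 86A25}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\RR^N$, $N\ge3$, and let $g$ be a positive continuous function on $\cS=\pa B$. Let $\Om$ be either $B$ or $\RR^N\setminus\ol B$. A solution of the \textit{Backus problem} is a function $u\in C^1(\ol\Om)\cap C^2(\Om)$ such that
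\begin{equation}\label{backus}
\De u=0\ \mbox{ in }\ \Om,\qquad |\na u|=g\ \mbox{ on }\ \cS,
\end{equation}
and, in the exterior case, $u\to0$ at infinity. The exterior problem models the recovery of the Earth's gravitational or magnetic field from its intensity. The interior one models the recovery of a potential flow from its speed on the boundary.

Backus \cite{Ba1} solved the planar problem by complex analysis, and showed in \cite{Ba2} that uniqueness fails in space. For $N\ge3$, the known existence theorems for classical solutions are perturbative. Jorge \cite{Jo} treated the exterior problem near the monopole, where the linearization is a Neumann problem. D\'iaz, D\'iaz and Otero \cite{DDO1,DDO2} studied exterior solutions whose normal derivative has one sign, by means of viscosity solutions of a relaxed boundary condition. See \cite{CJ} for a recent account and for numerical work.

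The situation is harder when $u_\nu$ changes sign, as it must in the interior problem. Along the \textit{dip equator} $\{u_\nu=0\}$ the linearized boundary condition is tangential, and half a derivative is lost \cite{Al}. The model solutions are the laminar flow and the dipole,
$$
f(x)=x_N,\qquad d(x)=x_N/|x|^N .
$$
Kan, Magnanini and Onodera avoided the loss by symmetry. In \cite{KMO1} they solved the exterior problem in $\RR^3$ for axially symmetric $g$ near $|\na d|$. In \cite[Theorem 1.1]{KMO2} they solved the interior problem for $g$ near $1$ in $C^{1+\al}$, provided that $g$ is even in $x_N$ or axially symmetric, with the estimate $|u-f|_{1+\al}\le C|g-1|_{1+\al}$. To our knowledge, these are the only existence theorems for $N\ge3$ in the presence of a dip equator.

Our main result removes both symmetry and smallness. Let $\cK_g$ be the convex set of harmonic functions $h$ in $\Om$, vanishing at infinity in the exterior case, such that $\limsup_{x\to z}|\na h(x)|\le g(z)$ for all $z\in\cS$.

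\begin{thm}\label{thm:global}
Let $\Om=B$ or $\Om=\RR^N\setminus\ol B$.
\begin{itemize}
\item[(i)] For every $\al\in(0,1)$ and every positive $g\in C^{1+\al}(\cS)$, problem \eqref{backus} has infinitely many solutions. In fact, the closure of the set of solutions under uniform convergence is exactly $\cK_g$.
\item[(ii)] The positive functions $g$ for which \eqref{backus} has a solution form a meagre subset of $C(\cS)$.
\end{itemize}
\end{thm}

Part (i) is an analogue of Carath\'eodory's theorem on approximation by finite Blaschke products. Part (ii) shows that continuity of $g$ is not enough.

The solutions built for (i) oscillate rapidly near $\cS$. The next two theorems give solutions whose gradients are close to those of the models. We write $|\cdot|_\be$ for the norm of $C^\be(\ol B)$ or $C^\be(\cS)$.

\begin{thm}\label{thm:laminar}
Let $\Om=B$ and $\al\in(0,1/2)$. There are $\de_0,C>0$ such that, if $|g-1|_{1+\al}\le\de_0$, then \eqref{backus} has a solution with
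\begin{equation}\label{sharp}
|u-f|_{3/2+\al}\le C\,|g-1|_{1+\al},
\end{equation}
whose normal derivative has the sign of $x_N-t$ for some $t\in(-1,1)$. Up to an additive constant, no other solution has this sign property, for any $t$. The exponent $3/2+\al$ cannot be increased, however the solution is chosen.
\end{thm}

This contains \cite[Theorem 1.1]{KMO2}. By uniqueness, $u-u(0)$ is odd in $x_N$ if $g$ is even, and $u$ is axially symmetric if $g$ is. For $\al\ge1/2$, one applies \eqref{sharp} with an exponent in $(\al-1/2,1/2)$.

\begin{thm}\label{thm:dipole}
Let $\Om=\RR^N\setminus\ol B$, $\al\in(0,1)$ and $\epsilon>0$. There is $\de_0>0$ such that, if $\bigl|g-|\na d|\bigr|_{1+\al}\le\de_0$, then \eqref{backus} has a solution with $|u-d|+|\na u-\na d|\le\epsilon$ on $\ol\Om$.
\end{thm}

We do not decide the case of merely H\"older or Lipschitz data, and we do not treat other domains. In Theorems \ref{thm:global} and \ref{thm:dipole} we claim only $C^1$ regularity across the dip equator.

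Section \ref{sec:laminar} proves Theorem \ref{thm:laminar} by a nonlinear version of the scheme of \cite{Al,KMO2}: we solve for $|\na u|^2$ first, then on a cross-section of the ball, and then integrate along streamlines. The uniqueness argument follows the idea of \cite{KHL} that the intensity and the dip equator determine the field. The other sections are independent of it. In Section \ref{sec:monotone} we modify the relaxed condition of \cite{DDO1} by letting the sign of the normal derivative depend on $u$. Section \ref{sec:flat} gives a criterion for the continuity of the gradient, by improvement of flatness in the spirit of \cite{DS}. Theorem \ref{thm:global}(i) is proved in Section \ref{sec:global}, and the remaining results in Section \ref{sec:last}.

Throughout, $x=(x',x_N)$, $\rho(x)=1-|x|^2$, and $\cH[\fhi]$ is the harmonic extension of $\fhi$ to $B$. The outer normal is $\nu$ and the tangential gradient is $\na_\cS$.

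\section{Local existence near the laminar flow}\label{sec:laminar}

Let $\al\in(0,1/2)$ and $\de=|g-1|_{1+\al}$. For constants $A_1,A_2$ to be chosen, set
$$
\cX=\{(v,t):\ \De v=0\mbox{ in }B,\ |v|_{3/2+\al}\le A_2\de,\ |t|\le A_1\de\}.
$$
This is a compact convex subset of $C^1(\ol B)\times\RR$. We take $\de$ small, and in particular $(A_1^2+A_2^2)\de\le1$. The constants $C$ depend only on $N$ and $\al$.

\subsection{The nonlinear operator $\cT$}
Fix $(v,t)\in\cX$. Then $|D^2v|+\rho|D^3v|\le CA_2\de\rho^{\al-1/2}$, so $F=|D^2v|^2$ satisfies $|F|+\rho|\na F|\le C\de\rho^{\al-1}$. By the intermediate Schauder estimates \cite{GH}, the solution of
$$
\De q=|D^2v|^2\ \mbox{ in }\ B,\qquad q=g^2/2\ \mbox{ on }\ \cS
$$
satisfies
\begin{equation}\label{q}
|q-1/2|_{1+\al}\le C\de,\qquad |D^2q|\le C\de\rho^{\al-1}.
\end{equation}

Let $D_t=\{\xi\in\RR^{N-1}:(\xi,t)\in B\}$. We look for $c\in\RR$ and $Z\in C^{2+\al}(\ol D_t)$ of mean zero such that, with $P=(2q(\cdot,t)-|\na Z|^2)^{1/2}$,
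\begin{equation}\label{Z}
\De Z+\frac{q_{x_N}(\cdot,t)-\na Z\cdot\na P}{P}=c\ \mbox{ in }\ D_t,\qquad \xi\cdot\na Z+tP=0\ \mbox{ on }\ \pa D_t.
\end{equation}
Write this as $(\De Z-c,\ \xi\cdot\na Z)=(0,-t)+\cN(Z)$. The left-hand side is an isomorphism onto $C^\al(\ol D_t)\times C^{1+\al}(\pa D_t)$, uniformly in $t$. The norm of $\cN(0)$ is at most $C\de$, and $\cN$ has Lipschitz constant at most $C(\de+r)$ on the ball of radius $r$. The contraction principle gives a unique small solution, with $|Z|_{2+\al}\le C(\de+|t|)$. It is smooth in $D_t$, and $\cN(Z)=O(\de+t^2)=O(\de)$.

Without $\cN$, the solution would have $c=-(N-1)t/(1-t^2)$. Hence
$$
\tilde t=t+c/(N-1)
$$
satisfies $|\tilde t|\le C\de$. We take this $C$ as $A_1$. From now on, $|t|+|Z|_{2+\al}\le C\de$.

\begin{lem}\label{lem:eikonal}
There is $w\in C^\infty(B)\cap C^{3/2+\al}(\ol B)$ such that $|\na w|^2=2q$ in $B$, $\De w=c$ on $D_t\times\{t\}$, and
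\begin{gather}
|w-f|_{3/2+\al}\le C\de,\qquad |D^2w|\le C\de\rho^{\al-1/2},\label{w1}\\
|w_\nu-(x_N-t)|\le C\de\,|x_N-t|\ \mbox{ on }\ \cS.\label{w2}
\end{gather}
\end{lem}

\begin{proof}
For $\xi\in D_t$, let $X(\xi,s)$ solve
$$
\ddot X=\na q(X),\qquad X(\xi,0)=(\xi,t),\qquad \dot X(\xi,0)=(\na Z(\xi),P(\xi)),
$$
as long as it stays in $B$. Then $|\dot X|^2=2q(X)$. Put $r(s)=\rho(X(\xi,s))$ and $\rho_0=r(0)$. By \eqref{q} and the boundary condition in \eqref{Z},
\begin{equation}\label{r}
\ddot r=-2+O(\de),\qquad \dot r(0)=-2(\xi\cdot\na Z+tP)=O(\de\rho_0).
\end{equation}
So the trajectory reaches $\cS$ at times $s_-<0<s_+$, with $|s_\pm|$ comparable to $\rho_0^{1/2}$, and $r(s)$ is comparable to $(s_+-s)(s-s_-)$. In particular, $r\le C\rho_0$ and
\begin{equation}\label{chord}
\int_{s_-}^{s_+}r(s)^{\be-1}\,ds\le C_\be\,\rho_0^{\be-1/2}\qquad(\be>0).
\end{equation}

The matrix $J=D_\xi X$ satisfies $\ddot J=D^2q(X)J$ and $|\dot J(0)|\le C\de$. Therefore
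$$
\sup|\dot J|\le C\de+C\de\rho_0^{\al-1/2}\sup|J|,\qquad \sup|J-J(0)|\le C\rho_0^{1/2}\sup|\dot J|.
$$
It follows that $|\dot J|\le C\de\rho_0^{\al-1/2}$ and $|J-J(0)|\le C\de$. As $\dot X=e_N+O(\de)$, we get $DX=I+O(\de)$.

The map $X$ is thus a local diffeomorphism from the connected open set $\{s_-(\xi)<s<s_+(\xi)\}$ into $B$. It is proper, since $r$ is concave and $r\le C\rho_0$. So it is a covering of $B$, and hence a diffeomorphism.

By the method of characteristics, the formula $w(X)=t+Z(\xi)+\int_0^s2q(X)\,ds$ defines a smooth function with $\na w(X)=\dot X$. Hence $|\na w|^2=2q$ and
$$
|D^2w|=|D\dot X\,(DX)^{-1}|\le C\de\rho_0^{\al-1/2}\le C\de\rho^{\al-1/2}.
$$
This gives \eqref{w1}; see \cite[Lemma 3.3]{KMO2} for the passage to the H\"older norm.

On $D_t\times\{t\}$ we have $q_{x_N}=\na Z\cdot\na P+Pw_{x_Nx_N}$, so \eqref{Z} says that $\De w=c$ there. Finally, \eqref{r} gives
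$$
X\cdot\na w(X)=-\dot r/2=s+O(\de|s|+\de\rho_0).
$$
Also $X_N-t=s+O(\de|s|)$ and $\rho_0\le C(r+s^2)$. Letting $r\to0$, we obtain \eqref{w2}.
\end{proof}

We set $\cT(v,t)=(\cH[(w-f)|_\cS],\tilde t\,)$. By \eqref{w1}, we can fix $A_2$ so that $\cT(\cX)\subset\cX$.

The map $\cT$ is continuous. Indeed, along a convergent sequence in $\cX$, the functions $q$ converge in $C^1(\ol B)$ and in $C^\infty_{\rm loc}(B)$. By compactness and the uniqueness in \eqref{Z}, the pairs $(Z,c)$ converge in $C^2\times\RR$, after a dilation of $D_t$. So the trajectories converge, and the functions $w$ converge in $C^1(\ol B)$ by \eqref{w1}.

\subsection{Proof of Theorem \ref{thm:laminar}}
By Schauder's theorem, $\cT$ has a fixed point $(v,t)$. For it, $c=0$ and $z=w-f-v$ vanishes on $\cS$. By \eqref{w1}, $z\in H^2(B)$. Taking the Laplacian of $|\na w|^2=2q$, we find
$$
\frac{d}{ds}\De z(X)=\na w\cdot\na\De w=|D^2v|^2-|D^2w|^2=-(D^2v+D^2w):D^2z,
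$$
and $\De z(X)=0$ at $s=0$. The Cauchy--Schwarz inequality and \eqref{chord} with $\be=2\al$ give
$$
\int_{s_-}^{s_+}|\De z(X)|^2ds\le C\rho_0^{1/2}\,\de^2\rho_0^{2\al-1/2}\int_{s_-}^{s_+}|D^2z(X)|^2ds .
$$
Integrating in $\xi$, we get $\|\De z\|_{L^2}\le C\de\|D^2z\|_{L^2}\le C\de\|\De z\|_{L^2}$. Hence $z=0$ for small $\de$. So $u=w$ is harmonic and solves \eqref{backus}. The estimate and the sign property are \eqref{w1} and \eqref{w2}.

Let $u_1,u_2$ be solutions with the sign property for $t_1\ge t_2$, and suppose that $u_1-u_2$ is not constant. At its maximum point the tangential gradients agree, so $|\pa_\nu u_1|=|\pa_\nu u_2|$. By Hopf's lemma, $\pa_\nu u_1>0>\pa_\nu u_2$ there. This means $t_1<x_N<t_2$, which is impossible.

Finally, suppose that \eqref{sharp} holds with an exponent $\be\in(3/2+\al,2)$. Let $\fhi=\mathrm{Re}\,(x_1+ix_2)^n$ and $g=1+\tau\fhi$, and let $\tau\to0$. A subsequence of $(u-f)/\tau$ converges in $C^1(\ol B)$ to a harmonic function $v$ with $|v|_\be\le Cn^{1+\al}$. We have $v_{x_N}=\fhi$ on $\cS$, and hence in $B$. So the part of $v$ that is odd in $x_N$ equals $x_N\fhi$. On the circle where $x_N=n^{-1/2}$ and $x_1^2+x_2^2=1-1/n$, its $C^\be$ norm is at least $cn^{\be-1/2}$. This is a contradiction for large $n$. \qed

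\section{A priori estimates for a monotone problem}\label{sec:monotone}

\subsection{Reduction to the ball}
Set $k=0$ for the interior problem and $k=N-2$ for the exterior one, and let $Mu=x\cdot\na u+ku$. After a Kelvin transformation in the exterior case, \eqref{backus} becomes
\begin{equation}\label{ball}
\De u=0\ \mbox{ in }\ B,\qquad |\na_\cS u|^2+(Mu)^2=g^2\ \mbox{ on }\ \cS.
\end{equation}
Let $R_{ij}=x_i\pa_j-x_j\pa_i$ and $T_u^2=\sum_{i<j}(R_{ij}u)^2$, so that $T_u=|\na_\cS u|$ on $\cS$. If $u$ is harmonic, so are $R_{ij}u$ and $Mu$. Hence $T_u^2$ and $T_u^2+(Mu)^2$ are subharmonic, and $\cK_g$ corresponds to the harmonic functions $h$ with
\begin{equation}\label{K}
T_h^2+(Mh)^2\le\cH[g^2]\ \mbox{ in }\ B.
\end{equation}

We shall use the following standard estimate.

\begin{lem}\label{lem:oblique}
Let $G$ be a half-space or a ball of radius at least $1$, and let $z\in\pa G$ and $0<r<1$. Let $u\in C^2(\ol G\cap B_{2r}(z))$ be harmonic, with $|u|+|\na u|\le L$. Suppose that $u_\nu=b(x,u,\na_{\pa G}u)$ on $\pa G\cap B_{2r}(z)$, where $b$ has $C^{1+\al}$ norm at most $L$. Then $u$ is bounded in $C^{2+\al}(\ol G\cap B_r(z))$ by a constant depending only on $N,\al,r,L$.
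\end{lem}

See \cite{LT}. In the present case, the derivatives of $u$ along the rotations or translations of $G$ are harmonic and satisfy a linear, uniformly oblique condition with bounded coefficients. They obey the H\"older estimate of \cite{Li2}, after which the Schauder estimates of \cite{Li1} and \cite[Section 6.7]{GT} apply.

\subsection{The regularized problem}
In Sections \ref{sec:monotone}--\ref{sec:global}, $g\in C^{1+\al}(\cS)$ is positive. Given $\phi\in C^\infty(\cS)$, we look for a solution of \eqref{ball} for which $Mu$ has the sign of $\phi-u$.

Let $\sigma$ and $\zeta$ be smooth nondecreasing functions equal to $1$ on $[1,\infty)$, with $\sigma$ odd and $\zeta=0$ on $(-\infty,1/2]$. For $0<\ve<1$, the smooth function $F_\ve(s,R)=\sigma(s/\ve)\zeta(R/\ve)\sqrt{R_+}$ satisfies
\begin{equation}\label{F}
\pa_sF_\ve\ge0,\qquad |F_\ve|\le\sqrt{R_+},\qquad |s\,\pa_sF_\ve|+|R\,\pa_RF_\ve|\le C\sqrt{R_+},
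\end{equation}
with $C$ independent of $\ve$. Consider the problem
\begin{equation}\label{reg}
\De u=0\ \mbox{ in }\ B,\qquad Mu+\ve u=F_\ve(\phi-u,\,g^2-|\na_\cS u|^2)\ \mbox{ on }\ \cS.
\end{equation}
Since $R_{ij}$ commutes with $M$, a solution in $C^2(\ol B)$ satisfies
\begin{equation}\label{Tnu}
\tfrac12\,\pa_\nu T_u^2=\na_\cS u\cdot\na_\cS F-(k+\ve)T_u^2\ \mbox{ on }\ \cS,
\end{equation}
where $F$ is the right-hand side of the boundary condition.

\begin{lem}\label{lem:exist}
Problem \eqref{reg} has a solution $u_\ve\in C^{2+\al}(\ol B)$ with $|u_\ve|\le|\phi|_0$ and $|\na u_\ve|\le C_N(|g|_0+|\phi|_0)$.
\end{lem}

\begin{proof}
Replace $F_\ve$ by $tF_\ve$, $0\le t\le1$. At a maximum of $u$ larger than $|\phi|_0$ we would have $Mu+\ve u>0\ge tF$. Minima are treated alike, so $|u|\le|\phi|_0$.

If $\max T_u>|g|_0$, then $F=0$ near a maximum point on $\cS$, and \eqref{Tnu} gives $\pa_\nu T_u^2<0$ there. This is impossible. So $T_u\le|g|_0$, and \eqref{F} bounds $u_\nu$. The gradient bound follows from the maximum principle.

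Lemma \ref{lem:oblique} now bounds $|u|_{2+\al}$ independently of $t$. The linearized boundary condition is regularly oblique, and its coefficient of order zero is at least $\ve$. So the linearization is invertible \cite[Theorem 6.31]{GT}. The continuity method, starting from $u=0$ at $t=0$, completes the proof.
\end{proof}

The next lemma is the key estimate. It shows that the truncation in $F_\ve$ disappears in the limit.

\begin{lem}\label{lem:barrier}
Let $u=u_\ve$, $\chi=\cH[\phi]-u$ and $A=\{r_0<|x|<1\}$. Suppose that $Q\in C^1(\ol A)\cap C^2(A)$ is superharmonic and that, for some $\mu,\tau>0$,
$$
Q=g^2\ \mbox{ and }\ Q_\nu\ge\mu\ \mbox{ on }\ \cS,\qquad Q\ge T_u^2+\tau\ \mbox{ on }\ \{|x|=r_0\}.
$$
Then $g^2-|\na_\cS u|^2\ge\eta\,(\phi-u)^2$ on $\cS$, where, for an absolute constant $c>0$,
$$
\eta=\min\Bigl\{\frac{\tau}{|\chi|_0^2},\ \frac{c\,\mu^2}{|g|_0^2\,|\na\chi|_0^2}\Bigr\}.
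$$
\end{lem}

\begin{proof}
The function $Q-T_u^2$ is superharmonic. If its minimum were nonpositive, it would be attained on $\cS$, at a point near which $F=0$. There \eqref{Tnu} would give $\pa_\nu(Q-T_u^2)\ge\mu$, which is impossible. So $Q>T_u^2$ on $\ol A$.

We may assume $\chi\not\equiv0$. Let $\eta_*>0$ be the largest number for which $Q-T_u^2-\eta_*\chi^2\ge0$ on $\ol A$. This function is superharmonic, so it vanishes at a point of $\pa A$. If the point is on the inner sphere, then $\eta_*\ge\tau/|\chi|_0^2$.

Otherwise $R=g^2-T_u^2$ satisfies $R=\eta_*\chi^2>0$ and $\na_\cS R=2R\,\na_\cS\chi/\chi$ at that point. By \eqref{F},
$$
|\na_\cS F|=\bigl|\chi\,\pa_sF_\ve+2R\,\pa_RF_\ve\bigr|\,\frac{|\na_\cS\chi|}{|\chi|}\le C\sqrt{\eta_*}\,|\na\chi|.
$$
At the same point $\pa_\nu(Q-T_u^2-\eta_*\chi^2)\le0$ and $\eta_*|\chi|\le\sqrt{\eta_*}\,g$. Hence \eqref{Tnu} gives
$$
\mu\le2T_u|\na_\cS F|+2\eta_*|\chi||\na\chi|\le C\sqrt{\eta_*}\,|g|_0|\na\chi|_0 .\qedhere
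$$
\end{proof}

Suppose that the conclusion of Lemma \ref{lem:barrier} holds with a fixed $\eta>0$ for all small $\ve$. We then call a uniform limit $u$ of a sequence $u_\ve$, $\ve\to0$, a \textit{$\phi$-solution}, and we set $\Ga=\{x\in\cS:u=\phi\}$.

Such a function is harmonic and Lipschitz continuous. It satisfies \eqref{K}, and $|\na_\cS u|\le g$ a.e.\ on $\cS$. On compact subsets of $\cS\setminus\Ga$, the quantities $|\phi-u_\ve|$ and $g^2-|\na_\cS u_\ve|^2$ stay away from zero. There $F_\ve=\pm\sqrt R$ for small $\ve$, and Lemma \ref{lem:oblique} applies uniformly in $\ve$. Thus $u$ is of class $C^{2+\al}$ near $\cS\setminus\Ga$, and
\begin{equation}\label{phisol}
|\na_\cS u|^2+(Mu)^2=g^2,\qquad \frac{Mu}{\phi-u}\ge\sqrt\eta\qquad\mbox{on }\ \cS\setminus\Ga.
\end{equation}

\section{Continuity of the gradient across the dip equator}\label{sec:flat}

A $\phi$-solution solves \eqref{ball} as soon as its gradient is continuous across $\Ga$. This section is devoted to the following criterion.

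\begin{prop}\label{prop:C1}
For every $L\ge1$ there are $\ve_1,\be>0$ with the following property. Let $u$ be a $\phi$-solution, with $|u|_1,|\phi|_1,|g|_1,|1/g|_0\le L$, where $|u|_1$ is the Lipschitz norm. Let $r_*>0$. Suppose that for each $z\in\Ga$ there are $r\ge r_*$ and a unit vector $e$ tangent to $\cS$ at $z$ such that
\begin{equation}\label{flat}
\begin{gathered}
r\,(1+|\phi|_2)\le\ve_1,\qquad e\cdot\na_\cS\phi(z)\ge g(z)+1/L,\\
\bigl|u(x)-u(z)-\bigl(g(z)e-ku(z)z\bigr)\cdot(x-z)\bigr|\le\ve_1r\ \mbox{ in }\ B\cap B_r(z).
\end{gathered}
\end{equation}
Then $u\in C^1(\ol B)$ and $u$ solves \eqref{ball}. Moreover,
\begin{equation}\label{holder}
|\na u(x)-\na u(z)|\le C(N,L,r_*)\,|x-z|^\be\qquad(x\in\cS,\ z\in\Ga).
\end{equation}
\end{prop}

\subsection{Two lemmas in the half-ball}
Let $B_r^+=B_r\cap\{x_N>0\}$ and $B_r'=B_r\cap\{x_N=0\}$, so that $\nu=-e_N$. We identify $\RR^{N-1}$ with $\{x_N=0\}$. In this subsection, constants depend only on $N$ and $L$.

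Let $\om\ge0$ and $\xi\in\RR^{N-1}$, $|\xi|\le L$. We write $v\in\cF(\om,\xi)$ if $v$ is harmonic in $B_1^+$, $v(0)=0$, $|\na v|\le L$, and there are functions $\psi,\ga$ and an $\RR^N$-valued field $b$ on $B_1'$, all Lipschitz continuous, such that:
\begin{itemize}
\item[(a)] $|\psi-\xi\cdot x|\le\om|x|^2$, $\ga(0)=1$, $b(0)=0$, and $\mathrm{Lip}\,\ga+\mathrm{Lip}\,b\le\om$;
\item[(b)] $|\na'v+b'|\le\ga$ a.e.\ on $B_1'$;
\item[(c)] near each point of $B_1'$ where $v\ne\psi$, the function $v$ is $C^2$, $b$ and $\ga$ are $C^1$, and $p=\na v+b$ satisfies $|p|=\ga$ and $(\psi-v)\,p\cdot\nu>0$.
\end{itemize}
Note that $v(\tau x)/\tau$ then belongs to $\cF(\tau\om,\xi)$ for $0<\tau<1$. Below, $e$ and $\tilde e$ are unit vectors of $\RR^{N-1}$.

\begin{lem}\label{lem:grad}
Let $v\in\cF(\om,\xi)$ satisfy $|v-e\cdot x|\le\ve$, with $\om\le\ve$. If $v\neq\psi$ on a ball $B_s'(z)\subset B_1'$, then $|\na v(z)-e|\le C(\ve/s)^{1/4}$.
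\end{lem}

\begin{proof}
Rescale $B_s(z)$ to $B_1$ and write $\ve$ for $\ve/s$, which we may assume small. After changing the signs of $v,b,e$ if necessary, $p\cdot\nu>0$ on $B_1'$. Let $V=v-v(0)-e\cdot x$ and $w=1-\pa_ev$. From $|p|=\ga$ and its derivative along $e$ we get, on $B_1'$,
$$
p\cdot\na w=O(\ve),\qquad p\cdot\na V=w+O(\ve),\qquad |\na v-e|^2=2w+O(\ve).
$$

Consider the harmonic function
$$
Y=w-4(1+L)\bigl(|x'|^2-(N-1)x_N^2\bigr)-\ve^{-1/2}V
$$
in the cylinder $\{|x'|\le1/2,\ 0\le x_N\le\ve^{1/4}\}$. On the top, $|w|\le C\ve^{3/4}$ by interior estimates. Hence $Y\le C\ve^{1/2}$ on the top and on the lateral boundary.

If the maximum of $Y$ is attained inside the bottom face, then $0\le p\cdot\na Y\le C-\ve^{-1/2}w$ there. So again $Y\le C\ve^{1/2}$. In all cases $w(0)=Y(0)\le C\ve^{1/2}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:improve}
There are $\tau\in(0,1/2)$ and $\ve_0,C>0$ with the following property. If $v\in\cF(\om,\xi)$ and
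$$
e\cdot\xi\ge1+1/L,\qquad |v-e\cdot x|\le\ve\le\ve_0,\qquad \om\le\ve_0\ve,
$$
then $|v-\tilde e\cdot x|\le\tau\ve/2$ in $B_\tau^+$ for some $\tilde e$ with $|\tilde e-e|\le C\ve$.
\end{lem}

\begin{proof}
Consider any sequence $v_j$ as in the statement with $\ve_j\to0$ and $\om_j/\ve_j\to0$. After rotations, $e$ is fixed. Set $V_j=(v_j-e\cdot x)/\ve_j$. We shall show that a subsequence converges uniformly in $B_{r_1}^+$ to a function $V$ with
\begin{equation}\label{taylor}
|V-a\cdot x|\le C_1|x|^2,\qquad a\in\RR^{N-1},\quad a\cdot e=0,\quad |a|\le C_1,
\end{equation}
where $r_1$ and $C_1$ depend only on $N$ and $L$. Since $(e+\ve a)/|e+\ve a|=e+\ve a+O(\ve^2)$, the lemma then follows by contradiction, with $\tau=\min\{r_1,1/4,1/(4C_1)\}$.

As $|V_j|\le1$, a subsequence converges in the interior to a bounded harmonic function $V$. The traces on $B_1'$ converge weakly$^*$ to the trace of $V$, and the normal derivatives converge as distributions. We may also assume that $(\xi_j-e)/|\xi_j-e|\to n$, and then $e\cdot n\ge c>0$. Let $D_\pm=B_1'\cap\{\pm n\cdot x>0\}$. By (a)--(c),
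\begin{equation}\label{signs}
\pa_eV_j\le o(1)\ \mbox{ a.e.\ on }B_1',\qquad \pm\pa_\nu V_j\ge-o(1)\ \mbox{ on compact subsets of }D_\pm.
\end{equation}

(i) \textit{We have $\pa_eV=0$ on $D_\pm$.} By \eqref{signs} and Green's formula, $\pa_\nu V_j$ is bounded in $L^1_{\rm loc}(D_\pm)$. By Lemma \ref{lem:grad}, $\ve_j\pa_\nu V_j\to0$ locally uniformly there. Hence $\ve_j(\pa_\nu V_j)^2\to0$ in $L^1_{\rm loc}(D_\pm)$. The $L^2$ boundedness of the Riesz transforms gives the same for $\ve_j|\na V_j|^2$. The claim follows, because $|p|=\ga$ reads
$$
2\,\pa_eV_j+\ve_j|\na V_j|^2=O(\om_j/\ve_j).
$$

(ii) \textit{We have $\pa_eV=0$ on $B_{3/4}'$.} For $z\in\RR^{N-1}$ orthogonal to $n$ and small $\pm t>0$, step (i) gives $V(z+te)=a_\pm(z)$ a.e. By \eqref{signs}, $a_+\le a_-$.

Extend $V$ evenly in $x_N$. By \eqref{signs}, it is superharmonic where $n\cdot x>0$ and subharmonic where $n\cdot x<0$. Let $x^*$ be the reflection of $x$ in $\{n\cdot x=0\}$. Then $V(x)-V(x^*)$ is bounded and superharmonic in $B_1\cap\{n\cdot x>0\}$. It vanishes on $\{n\cdot x=0\}$ outside the polar set $\{n\cdot x=x_N=0\}$. By the minimum principle,
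$$
V(x)-V(x^*)\ge-C\,n\cdot x\ \mbox{ in }\ B_{3/4}\cap\{n\cdot x>0\}.
$$
Take $x=z+sn$ and let $s\to0^+$. Since translations are continuous in $L^1$, we get $a_+\ge a_-$ a.e. This proves the claim.

(iii) \textit{The limit is smooth.} By (ii), the odd extension of $\pa_eV$ is harmonic in $B_{3/4}$. So $m=\pa_e\pa_\nu V$ is smooth on $B_{1/2}'$, with all derivatives bounded in terms of $N$. Near the origin we can therefore write
$$
\pa_\nu V(z+te)=a_0(z)+\int_0^tm(z+se)\,ds
$$
with a distribution $a_0$. The left-hand side is nonnegative for $t>0$ and nonpositive for $t<0$, so $a_0=0$. Thus $\pa_\nu V$ is smooth and vanishes at the origin. By regularity for the Neumann problem, $V$ is $C^2$ up to the boundary near the origin, with bounds depending only on $N$ and $L$. Moreover $\pa_\nu V(0)=\pa_eV(0)=0$.

(iv) \textit{The convergence is uniform.} Near compact subsets of $D_-$, the even extension of $V_j+o(1)x_N$ is subharmonic. By the sub-mean value inequality, $V_j\le V+o(1)$ uniformly on such sets near the origin. Choose small $t_0$ and $r_1$ so that $\ol{B'_{2r_1}}-t_0e$ is one of them. For $x\in B'_{2r_1}$, \eqref{signs} and (ii) give
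$$
V_j(x)\le V_j(x-t_0e)+o(1)\le V(x-t_0e)+o(1)=V(x)+o(1).
$$
The opposite inequality follows in the same way from $D_+$ and $x+t_0e$. So $V_j\to V$ uniformly on $B_{2r_1}'$, and hence in $B_{r_1}^+$. In particular $V(0)=0$, and \eqref{taylor} holds.
\end{proof}

\subsection{Proof of Proposition \ref{prop:C1}}
Fix $z\in\Ga$. Let $\kappa$ be a M\"obius map of $\{x_N>0\}$ onto $B$ with $\kappa(0)=z$ and $\kappa(\infty)=-z$. Write $D\kappa=\varrho\,O$ with $O$ orthogonal, normalize $\varrho(0)=1$, and identify vectors at $0$ and at $z$ through $O(0)$. The function $\tilde u=\varrho^{(N-2)/2}u\circ\kappa$ is harmonic. On the boundary,
$$
\varrho^{N/2}\,O^T(\na u+ku\,\nu)\circ\kappa=\na\tilde u+\tilde u\,a,
$$
where $a$ is a fixed smooth field and $a(0)$ is normal. Set
\begin{equation}\label{chart}
\begin{gathered}
v(x)=\frac{\tilde u(rx)-\tilde u(0)+r\,\tilde u(0)\,a(0)\cdot x}{r\,g(z)},\\
b(x)=\frac{(\tilde ua)(rx)-(\tilde ua)(0)}{g(z)},\qquad \ga(x)=\frac{(\varrho^{N/2}g\circ\kappa)(rx)}{g(z)}.
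\end{gathered}
\end{equation}
Define $\psi$ from $\phi$ as $v$ is defined from $u$. Enlarge $L$ and replace $r$ by $r/2$. By \eqref{phisol} and \eqref{flat}, we have $v\in\cF(C\ve_1,\xi)$ with $\xi=\na_\cS\phi(z)/g(z)$, and also $e\cdot\xi\ge1+2/L$ and $|v-e\cdot x|\le C\ve_1$.

Fix $\ve\le\ve_0$ small, and then $\ve_1$ with $C\ve_1\le\ve_0\ve$. We apply Lemma \ref{lem:improve} to $v(\tau^jx)/\tau^j$, $j=0,1,\dots$. At each step the flatness is halved and $\om$ is multiplied by $\tau<1/2$. The direction moves by at most $2C\ve$ in total, so the condition on $e\cdot\xi$ persists. We obtain a limit direction $e_z$ with $|v-e_z\cdot x|\le C|x|^{1+\be_0}$, where $\tau^{\be_0}=1/2$. In the original variables,
\begin{equation}\label{pointwise}
|u(x)-u(z)-\ell_z\cdot(x-z)|\le C|x-z|^{1+\be_0},\qquad \ell_z=g(z)e_z-ku(z)z,
\end{equation}
with $C=C(N,L,r_*)$. Comparing \eqref{pointwise} at two points of $\Ga$ gives $|\ell_z-\ell_{z'}|\le C|z-z'|^{\be_0}$.

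Now let $x\in\cS\setminus\Ga$ be close to $\Ga$, and let $z$ be a nearest point of $\Ga$. At the scale $4|x-z|$, both the flatness and $\om$ are at most $C|x-z|^{\be_0}$, and a ball of fixed radius about the image of $x$ misses $\Ga$. Lemma \ref{lem:grad} yields $|\na u(x)-\ell_z|\le C|x-z|^{\be_0/4}$.

The bounded harmonic field $\na u$ has radial limit $\ell_z$ at $z\in\Ga$, by \eqref{pointwise}. We have shown that its boundary values are continuous on $\cS$. Hence $u\in C^1(\ol B)$, and \eqref{holder} holds with $\be=\be_0/4$. Since $|e_z|=1$, the boundary condition in \eqref{ball} also holds on $\Ga$. \qed

\section{Global existence and density of solutions}\label{sec:global}

This section is devoted to the proof of Theorem \ref{thm:global}(i). Solutions of \eqref{ball} satisfy \eqref{K}, and \eqref{K} passes to uniform limits. Conversely, a harmonic function $h$ with \eqref{K} is Lipschitz continuous. It is a uniform limit of functions $s\,h(rx)$, with $s,r<1$, that satisfy \eqref{K} strictly on $\ol B$. So it suffices to approximate a harmonic function $h\in C^\infty(\ol B)$ with
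$$
m=\min_\cS\bigl(g^2-|\na_\cS h|^2-(Mh)^2\bigr)>0 .
$$

Choose two distinct critical points of $h|_\cS$, which we call the poles. Take a M\"obius map $\Phi$ of $\cS$ that sends them to $\pm e_N$, and let $\te=\arccos\Phi_N$. For $K\ge1$ and even integers $\la\ge K$, we use
$$
\phi=h+\frac K\la\cos\la\te .
$$
This function is smooth, because $\cos\la\te$ is a polynomial in $\Phi_N$. Moreover $|\phi|_1\le CK$ and $|\phi|_2\le CK\la$. Constants may now depend on $g$ and $h$, but not on $\la$ or $\ve$.

\subsection{Construction of the $\phi$-solutions}
Recall that, for $W\in C^2(\ol B)$ harmonic,
\begin{equation}\label{DN}
W_\nu(x)=c_N\ \mathrm{p.v.}\!\int_\cS\frac{W(x)-W(y)}{|x-y|^N}\,dS_y,\qquad c_N>0.
\end{equation}

\begin{lem}\label{lem:amplitude}
There is $c_0>0$ such that $|u_\ve-h|\le(1-c_0)K/\la$ for all large $K$, all even $\la\ge K$ and all small $\ve$.
\end{lem}

\begin{proof}
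The constants in this proof do not depend on $K$. By Lemma \ref{lem:exist}, $W=u_\ve-h$ satisfies $|\na W|\le C$.

Let $\om=\la^{-1}|\sin(\la\te/2)|$. Its zero set $E$ consists of the poles and of parallels spaced at distances comparable to $1/\la$, and $\om$ is comparable to $\mathrm{dist}(\cdot,E)$. The function $\om$ has convex corners on $E$, and $D^2\om\ge-C\la$ elsewhere. For small $\de\in(0,1)$, let $x$ be a maximum point of $W+\de\om$ on $\cS$. Then $x\notin E$ and
\begin{equation}\label{touch}
W(x)-W(y)\ge\de\,\bigl(\om(y)-\om(x)\bigr)\qquad(y\in\cS).
\end{equation}
Splitting the integral in \eqref{DN} at $|x-y|=1/\la$, we find
$$
W_\nu(x)\ge-C\de,\qquad |\na_\cS W(x)|\le C\de.
$$

Suppose that $W(x)\ge0$ and $u_\ve(x)\ge\phi(x)+\ve$. For small $\de$ and $\ve$, \eqref{reg} gives at $x$
$$
Mh-C\de-C\ve\le Mu_\ve+\ve u_\ve=-\sqrt{g^2-|\na_\cS u_\ve|^2}\le-\sqrt{(Mh)^2+m/2}.
$$
This is false if $\de$ and $\ve$ are small enough. We fix such a $\de$ and conclude that
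\begin{equation}\label{Wx}
W(x)\le\max\{0,\ K\la^{-1}\cos\la\te(x)+\ve\}.
\end{equation}

Let $t=\om(x)$. Integrate \eqref{touch} against the Poisson kernel at $(1-t)x$, which is at least $ct/|x-y|^N$ for $|x-y|\ge t$. For $s\le1/\la$, the mean of $\om$ on $\{s<|x-y|<2s\}$ is at least $cs$. Therefore
$$
Ct\ge W(x)-W((1-t)x)\ge\de\,t\Bigl(c\log\frac1{\la t}-C\Bigr).
$$
Hence $\la t\ge c_1$ for some $c_1\in(0,1/2)$, that is, $\cos\la\te(x)\le1-2c_1^2$. By \eqref{Wx}, for $\ve\le1/\la$ and $K\ge2/c_1^2$,
$$
\la\max W\le\la W(x)+\de\le(1-2c_1^2)K+2\le(1-c_1^2)K .
$$
The lower bound is proved in the same way, with $\om=\la^{-1}|\cos(\la\te/2)|$.
\end{proof}

Where $|\cos\la\te|\le1-c_0$, we have $|\na_\cS(\phi-h)|\ge cK$. We fix $K$ so large that this is at least $3|g|_0$.

We next apply Lemma \ref{lem:barrier} with $r_0=1-\Lambda/\la$. On $\{|x|=r_0\}$, interior estimates give $|\na(u_\ve-h)|\le NK/\Lambda$. Also $T_h^2\le\cH[g^2]-m$ in $B$. So we can fix $\Lambda$ such that $T_{u_\ve}^2\le\cH[g^2]-m/2$ on that sphere. The harmonic function
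$$
Q=\cH[g^2]-\frac m4\,\frac{|x|^{2-N}-1}{r_0^{2-N}-1}
$$
is then admissible for large $\la$, with $\tau=m/4$ and $\mu=c\la$. Moreover $|\chi|\le2K/\la$, and $|\na\chi|\le C$ by \eqref{DN} and Lemma \ref{lem:exist}. Hence $\eta\ge c_2^2\la^2$ for some $c_2>0$.

For each large even $\la$, we thus have a $\phi$-solution $u_\la$ with bounded Lipschitz norm, such that
\begin{equation}\label{ulambda}
|u_\la-h|\le\frac K\la,\qquad \frac{Mu_\la}{\phi-u_\la}\ge c_2\la\ \mbox{ on }\cS\setminus\Ga,\qquad |\na_\cS(\phi-h)|\ge3|g|_0\ \mbox{ on }\Ga.
\end{equation}

\subsection{The limit problem in the half-space}
Fix $p\in\RR^N$ and $g_0>0$ with $g_0^2\ge|p|^2+m$. A \textit{pattern} is a function on $\RR^{N-1}$ of one of the forms
$$
\fhi=K\cos(a|x'-y'|),\qquad \fhi=K\cos(a\,n\cdot x'+b),
$$
with $a>0$ and $|n|=1$. We call these radial and planar. A \textit{profile} for $\fhi$ is a harmonic function $W$ in $\{x_N>0\}$ with $|W|\le K$, such that $U=p\cdot x+W$ has the following properties. First, $|\na U|\le g_0$. Second, near each boundary point where $W\ne\fhi$, the function $U$ is $C^2$ and
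$$
|\na U|=g_0,\qquad U_\nu/(\fhi-W)\ge c_2\qquad\mbox{on }\{x_N=0\}.
$$
By Lemma \ref{lem:oblique}, every sequence of horizontal translates of $(\fhi,W)$ has a subsequence converging locally uniformly to a pattern and a profile for it.

\begin{lem}\label{lem:unique}
A pattern has at most one profile.
\end{lem}

\begin{proof}
Suppose that $\de=\sup(W_1-W_2)>0$. This is also the supremum on the boundary. Passing to a limit of translates, we may assume that it is attained at the origin.

If $W_1-W_2\equiv\de$, then $\fhi-W_2\ge\de$ where $\fhi=K$, and $\fhi-W_2\le0$ where $\fhi=-K$. So $W_2<\fhi<W_1$ at some point. There $\pa_\nu U_1<0<\pa_\nu U_2$, which is absurd.

Otherwise, Hopf's lemma gives $W_1-W_2\le\de-cx_N$ near the origin. If $W_2(0)<\fhi(0)$, take $\ell=-\na U_2(0)/g_0$. If not, then $W_1(0)>\fhi(0)$, and we take $\ell=\na U_1(0)/g_0$. In both cases $\ell$ is a unit vector with $\ell_N>0$. Since $|\na U_i|\le g_0$, we get $(W_1-W_2)(t\ell)\ge\de-o(t)$ as $t\to0^+$. This is again a contradiction.
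\end{proof}

\begin{lem}\label{lem:profile}
Let $W$ be a profile for $\fhi$, with $W(0)=\fhi(0)$ and $|\na\fhi(0)|\ge3g_0$. If $\fhi$ is radial, assume that $p'=0$. Then $U$ is differentiable at the origin, and $\na U(0)=g_0e$ for a unit vector $e\in\RR^{N-1}$ with
$$
e\cdot\bigl(p+\na\fhi(0)\bigr)\ge g_0+\sqrt m .
$$
\end{lem}

\begin{proof}
Let $n=\na\fhi(0)/|\na\fhi(0)|$, $p''=p'-(p\cdot n)n$ and $g_1=(g_0^2-|p''|^2)^{1/2}\ge\sqrt m$. Near the origin, let $s(x')$ be the signed distance from the level set $\{\fhi=\fhi(0)\}$, increasing with $\fhi$.

By Lemma \ref{lem:unique}, $W$ has the translational or rotational symmetries of $\fhi$. So $U-p''\cdot x$ is a function $V(s,x_N)$, and
$$
V_{ss}+H(s)V_s+V_{x_Nx_N}=0
$$
with $H$ bounded near $s=0$. Since $|\na W|<2g_0$, the function $\fhi-W$ has the sign of $s$ near the origin. On the boundary we can thus write $(V_s,V_\nu)=g_1(\cos\vartheta,\sin\vartheta)$, where $\vartheta(s)\in(0,\pi)$ for $s>0$ and $\vartheta(s)\in(-\pi,0)$ for $s<0$.

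The function $g_0^2-|\na U|^2$ is nonnegative and superharmonic. It is not identically zero, because $\na U\to p$ as $x_N\to\infty$. Hence it is at least $2cx_N$ near the origin, for some $c>0$. For small $s\neq0$, it follows that
$$
c\le\tfrac12\pa_\nu|\na U|^2=V_s\,\pa_sV_\nu-V_\nu(V_{ss}+HV_s)=g_1^2\,(\vartheta'-H\sin\vartheta\cos\vartheta).
$$
So $\vartheta'$ is bounded below, and the one-sided limits $\vartheta_\pm=\vartheta(0^\pm)$ exist. Moreover, $\vartheta'>0$ wherever $|\sin\vartheta|$ is small. This excludes $\vartheta_+=\pi$ and $\vartheta_-=-\pi$.

Take a limit of $V(rs,rx_N)/r$, normalized to vanish at the origin, as $r\to0$. It is harmonic in a half-plane. Its complex gradient is bounded and holomorphic, with boundary values $g_1e^{i\vartheta_\pm}$ on the two half-lines. Such a function is constant, so $\vartheta_+=\vartheta_-=0$.

Hence the boundary values of $\na U$, and so $\na U$ itself, tend to $g_0e:=p''+g_1n$ at the origin. Finally,
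$$
e\cdot\bigl(p+\na\fhi(0)\bigr)-g_0=\frac{g_1}{g_0}\bigl(p\cdot n+|\na\fhi(0)|-g_1\bigr)\ge g_1 .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}(i)}
Fix $L\ge2/\sqrt m$ so that the bounds in Proposition \ref{prop:C1} hold for all $u_\la$, and take the corresponding $\ve_1$. We claim that, for large $\la$, condition \eqref{flat} holds at every $z\in\Ga$ with some $r\ge\la^{-2}$.

Suppose that it fails at points $z_j$, with $\la_j\to\infty$. Choose rotations $O_j$ with $O_je_N=-z_j$, and set
$$
W_j(x)=\la_j\,(u_{\la_j}-h)(z_j+O_jx/\la_j).
$$
These functions are uniformly bounded and Lipschitz continuous, on balls that converge to the half-space. Along a subsequence,
$$
W_j\to W,\qquad g(z_j)\to g_0,\qquad O_j^T\bigl(\na h(z_j)+kh(z_j)z_j\bigr)\to p .
$$

The rescaled functions $K\cos\la_j\te$ converge in $C^1_{\rm loc}$ to a pattern $\fhi$. It is planar if $\la_j$ times the distance from $z_j$ to the poles tends to infinity. If that quantity stays bounded, $\fhi$ is radial because $\Phi$ is conformal, and $p'=0$ because the poles are critical points of $h|_\cS$.

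By \eqref{K}, \eqref{phisol}, \eqref{ulambda} and Lemma \ref{lem:oblique}, $W$ is a profile for $\fhi$, with $W(0)=\fhi(0)$ and $|\na\fhi(0)|\ge3g_0$. By Lemma \ref{lem:profile}, there are arbitrarily small $r_1>0$ such that
$$
|U(x)-U(0)-g_0e\cdot x|\le\ve_1r_1/2\ \mbox{ in }\ B_{r_1}^+ .
$$
Fix one with $r_1(1+|\phi|_2)/\la_j\le\ve_1$ for all $j$. Since $O_j^T\na_\cS\phi(z_j)\to p'+\na\fhi(0)$, condition \eqref{flat} holds at $z_j$ for large $j$, with the vector $O_je$ and $r=r_1/\la_j$. This contradiction proves the claim.

By Proposition \ref{prop:C1}, $u_\la\in C^1(\ol B)$ solves \eqref{ball} for all large even $\la$. By \eqref{ulambda}, $u_\la\to h$ uniformly. So the solutions are dense in $\cK_g$. In particular there are infinitely many of them, even up to additive constants. \qed

\section{The dipole and the case of continuous data}\label{sec:last}

\subsection{Proof of Theorem \ref{thm:dipole}}
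Here $k=N-2\ge1$, and the Kelvin transform of $d$ is $f$. Let $g_0^2=|x'|^2+(N-1)^2x_N^2$, which equals $|\na d|^2$ on $\cS$, and let $\de=|g^2-g_0^2|_{1+\al}$. We take $\phi=2x_N$.

Suppose that $u_\ve-f$ has maximum $t\ge\ve$, attained at $x\in\cS$, and put $y=(N-1)x_N$. At $x$ we have
$$
Mu_\ve\ge y+kt,\qquad \bigl|g^2-|\na_\cS u_\ve|^2-y^2\bigr|\le\de,\qquad \phi-u_\ve=x_N-t .
$$
If $x_N\ge0$, the right-hand side of \eqref{reg} is at most $y+\sqrt\de$. If $x_N<0$, then $\sigma=-1$ and it is at most $y+\sqrt\de+\sqrt\ve$. Minima are treated alike. Hence
\begin{equation}\label{close}
|u_\ve-f|\le\sqrt\de+3\sqrt\ve .
\end{equation}

On $A=\{0<\rho<1/(4N^2)\}$, let
$$
Q=g_0^2+\rho/2-N^2\rho^2+\cH[g^2-g_0^2].
$$
There $\De\rho^2\ge4$, so $\De Q<0$. On $\cS$ we have $Q_\nu\ge1-C\de$. On the inner sphere, $Q\ge T_f^2+\rho/4-\de$, because $T_f=|x'|$. By \eqref{close} and interior estimates, Lemma \ref{lem:barrier} applies for small $\de$ and $\ve$, with $\eta$ independent of both. We obtain a $\phi$-solution $u$ with $|u-f|\le\sqrt\de$.

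The set $\Ga$ lies in $\{|x_N|\le\sqrt\de\}$ and meets every meridian. For $z\in\Ga$, let $e=\na_\cS f(z)/|\na_\cS f(z)|$. Then
$$
g(z)e-ku(z)z=e_N+O(\sqrt\de),\qquad e\cdot\na_\cS\phi(z)-g(z)=1+O(\de).
$$
So \eqref{flat} holds with a fixed $r$ when $\de$ is small. By Proposition \ref{prop:C1}, $u$ solves \eqref{ball}, and \eqref{holder} holds with a constant independent of $\de$.

Let $s>0$. By \eqref{phisol} and Lemma \ref{lem:oblique}, $\na u\to e_N$ uniformly on $\cS\cap\{|x_N|\ge s\}$ as $\de\to0$. By \eqref{holder}, $\na u$ oscillates by at most $Cs^\be$ on each meridian arc $\{|x_N|\le s\}$. Hence $u\to f$ in $C^1(\ol B)$. The Kelvin transformation concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:global}(ii)}
Let $\eta>0$ be a small number, depending only on $N$. For a cap $U$ from a countable base of $\cS$ and an integer $L$, let $G(U,L)$ be the set of positive $g\in C(\cS)$ for which \eqref{ball} has a solution with
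$$
|u|_1\le L,\qquad |\na_\cS u|\le\eta g\ \mbox{ and }\ Mu>0\ \mbox{ on }\ U.
$$
Consider a maximum point of a solution on $\cS$, and change the sign of the solution if necessary. This shows that every solvable $g$ belongs to one of these sets. It remains to prove that each is nowhere dense.

Fix a positive $g_0\in C(\cS)$, a small $\ve>0$ and $z\in U$. We use the change of variables \eqref{chart}, with $g_0(z)$ in the denominators. Choose $r$ so small that $\kappa(\ol{B_r'})\subset U$, that $|b|\le\eta\ve$ whenever $|u|_1\le L$, and that the function $\ga$ of $g_0$ is within $\eta\ve$ of $1$. For any integer $n$, there is a nonempty open set of data $g$, within $O(\ve)$ of $g_0$, for which
$$
|\ga-1|<2\ve\ \mbox{ on }\ \ol{B_1'},\qquad \bigl|\ga-1-\ve x_1/|x|\bigr|<\eta\ve\ \mbox{ for }\ 2^{-n}\le|x|\le1 .
$$

Suppose that such a $g$ lies in $G(U,L)$. Then $|\na v|\le L'$, with $L'$ independent of $n$, and on $B_1'$
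\begin{equation}\label{neumann}
v_\nu=\ga+\Psi(\na'v)+O(\eta\ve),\qquad \Psi(q)=\sqrt{1-|q|^2}-1 .
\end{equation}
On the range of $\na'v$, the function $\Psi$ has Lipschitz constant at most $C\eta$. Here and below, $c$ and $C$ depend only on $N$.

Let $a_j$ and $b_j$ be the $L^2$ mean oscillations of $\na'v$ and $v_\nu$ on $B'_{2^{-j}}$. By \eqref{neumann}, $b_j\le C\ve+C\eta a_j$. In $B_{1/2}'$, the field $\na'v$ is the Riesz transform of $v_\nu1_{B_1'}$ plus a smooth field of size $O(L')$. The usual splitting into dyadic annuli gives
$$
a_j\le C\sum_{i\le j}2^{i-j}b_i+CL'2^{-j}.
$$
Summing over $j\le n$ and using the smallness of $\eta$, we get $\sum_{j\le n}a_j\le C\ve n+CL'$.

The Neumann representation formula gives
$$
v_{x_1}(2^{-n}e_N)=c\int_{2^{-n}<|y|<1}v_\nu(y)\,\frac{y_1}{|y|^N}\,dy+O(L').
$$
The kernel has mean zero on each dyadic annulus. By \eqref{neumann}, the $j$-th annulus therefore contributes at least $c\ve-C\eta\ve-C\eta a_j$. Hence
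$$
L'\ge(c-C\eta)\,\ve n-CL' .
$$
We fix $\eta$ with $C\eta<c$, and this fails for large $n$. So the open set above misses $G(U,L)$. As $g_0$ and $\ve$ were arbitrary, $G(U,L)$ is nowhere dense. \qed

\end{document}
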